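\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\d{{\rm d}}
\def\mi{{\rm i}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\hf{{\textstyle{\frac12}}}
\def\qt{{\textstyle{\frac14}}}

\title{The asymptotic form of Li's criterion\\
by a unit shift of the zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Voros's asymptotic criterion: the Li coefficients
obey $\lambda_n=\hf n(\log n-1+\gamma-\log 2\pi)+o(n)$ if the Riemann
Hypothesis holds, and oscillate with exponentially growing amplitude if it
fails. Both cases follow by comparing $\lambda_n$, term by term, with the same
sum taken over the shifted zeros $\rho+1$, which Stirling's formula evaluates
unconditionally. The proof needs no zero-counting formula and no contour
deformation.
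\end{abstract}

\emph{Li's coefficients} $\lambda_n$ are sums over the Riemann zeros, and
their positivity is equivalent to the Riemann Hypothesis (RH) \cite{Li,BL}.
Voros \cite{V} showed that RH can also be read from their \emph{large-$n$
behavior}, which is either the regular growth (\ref{TRUE}) or the exponential
oscillation (\ref{FALSE}). His rigorous derivation uses a separate method for
each case: Darboux's theorem if RH fails, and an argument of Oesterl\'e, based
on the Riemann--von Mangoldt formula, if it holds.

Here both cases come from one elementary inequality. We \emph{move every zero
one unit to the right} and form the Li coefficients $\mu_n$ of the resulting
set. Their generating function involves $\zeta$ only where the Euler product
converges, so that their asymptotic form (\ref{MU}) is immediate. The shift
changes each number $1-1/\rho$ by at most $|\rho|^{-2}$, a \emph{summable}
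amount, and this carries the result over to $\lambda_n$.

The proof occupies Sections~2 and~3, which end with the statement of the
theorem and a comparison with earlier work. The last two sections are
complements, on the remainder term and on other zeta functions.

\section{Notations and classical inputs.}

The sequence under study is \cite{K,Li}
\begin{equation}
\label{LDef}
\lambda_n=\sum_\rho\,(1-u_\rho^{\,n}),\qquad u_\rho=1-\frac1\rho
\qquad(n=1,2,\ldots).
\end{equation}
Here $\rho$ runs over the zeros, counted with multiplicity, of the entire
function
\begin{equation}
\label{XI}
\Xi(s)=s(s-1)\,\Gamma(s/2)\,\pi^{-s/2}\,\zeta(s)=\Xi(1-s).
\end{equation}
In sums and products over all zeros, $\rho$ is always taken together with
$1-\rho$. As in \cite{V}, these pairs are also written $\hf\pm\mi\tau_k$ with
$\Re\tau_k>0$.

We use three textbook facts (see \cite[chaps.~8, 10, 12]{Da} and
\cite[chaps.~1, 2]{Ed}).

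\medskip
(H) \emph{Hadamard product.} The zeros are non-real, lie in the strip
$0\le\Re\rho\le1$, and are permuted by $\rho\mapsto\bar\rho$ and by
$\rho\mapsto1-\rho$. Moreover $\sum_\rho|\rho|^{-2}<\infty$, and
$\Xi(s)=\prod_\rho(1-s/\rho)$ locally uniformly in $\mathbb C$.

\smallskip
(E) \emph{Euler product.} In the half-plane $\Re s>\qt$, the function
$\log\zeta(1+s)$ is holomorphic and bounded (by $\log\zeta(5/4)$).

\smallskip
(S) \emph{Stirling's formula.} In the same half-plane,
$\log\Gamma\bigl(\frac{1+s}2\bigr)=\frac s2\log\frac s2-\frac s2+O(1)$.

\medskip
Since $|u_\rho|\le1$ exactly when $\Re\rho\ge\hf$, the symmetry of the zeros
gives
\begin{equation}
\label{RH}
\mbox{RH}\quad\Longleftrightarrow\quad|u_\rho|\le1\ \mbox{ for all }\rho .
\end{equation}

\section{A shifted sequence $\mu_n$.}

Replace $\rho$ by $\rho+1$ in (\ref{LDef}):
\begin{equation}
\label{MDef}
\mu_n=\sum_\rho\,(1-v_\rho^{\,n}),\qquad v_\rho=1-\frac1{\rho+1}\,.
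\end{equation}
From $\Re\rho\ge0$ we get, whether RH holds or not,
\begin{equation}
\label{UV}
|v_\rho|<1,\qquad
|v_\rho-u_\rho|=\frac1{|\rho(\rho+1)|}\le\frac1{|\rho|^2}\,.
\end{equation}

Let $s=1/(1-z)$, which maps the disk $|z|<1$ onto the half-plane $\Re s>\hf$.
By (\ref{XI}) and (H),
\[
\Xi(1+s)=\Xi(-s)=\prod_\rho\Bigl(1+\frac s\rho\Bigr)
=\prod_\rho\Bigl(1+\frac1\rho\Bigr)\frac{1-v_\rho z}{1-z}\,.
\]
The product converges locally uniformly in the disk, so its logarithmic
derivative may be taken, and expanded in powers of $z$, term by term. The
factor indexed by $\rho$ contributes $\sum_{n\ge1}(1-v_\rho^{\,n})z^{n-1}$.
Hence the sums (\ref{MDef}) converge, and
\begin{equation}
\label{GF}
\log\Xi(1+s)=\log\Xi(2)+\sum_{n=1}^\infty\frac{\mu_n}n\,z^n\qquad(|z|<1).
\end{equation}

On the other hand, inserting (E) and (S) into (\ref{XI}) gives
\begin{equation}
\label{ST}
\log\Xi(1+s)=\hf\,s\log s-\hf(1+\log2\pi)\,s+2\log s+h(s),
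\end{equation}
with $h$ holomorphic and \emph{bounded} for $\Re s>\qt$. The Taylor series of
the explicit terms are
\[
s=\sum_{n\ge0}z^n,\qquad\log s=\sum_{n\ge1}\frac{z^n}n,\qquad
s\log s=\sum_{n\ge1}H_nz^n,
\]
where $H_n=1+\frac12+\cdots+\frac1n=\log n+\gamma+O(1/n)$ and $\gamma$ is
Euler's constant. Writing $h(s)=b(z)=\sum_nb_nz^n$ and comparing (\ref{GF})
with (\ref{ST}), we find
\begin{equation}
\label{EXA}
\mu_n=\hf n\,(H_n-1-\log2\pi)+2+nb_n .
\end{equation}
As $b$ is bounded in the disk, Parseval's identity gives
$\sum_n|b_n|^2<\infty$, so $b_n\to0$. Therefore
\begin{equation}
\label{MU}
\mu_n=\hf n\,(\log n-1+\gamma-\log2\pi)+o(n)\qquad
\mbox{\emph{unconditionally}.}
\end{equation}

\section{From $\mu_n$ to $\lambda_n$, $n\to\infty$.}

Subtracting the two definitions gives
\begin{equation}
\label{DIF}
\lambda_n-\mu_n=\sum_\rho\,(v_\rho^{\,n}-u_\rho^{\,n}).
\end{equation}
If $R\ge1$ and $|u_\rho|\le R$, then (\ref{UV}) and the factorization
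$v^n-u^n=(v-u)\sum_{j<n}v^ju^{n-1-j}$ yield
\begin{equation}
\label{KEY}
|v_\rho^{\,n}-u_\rho^{\,n}|\le R^n\min\bigl(2,\,n|\rho|^{-2}\bigr).
\end{equation}
Since $\sum_\rho|\rho|^{-2}<\infty$, the series (\ref{DIF}) converges
absolutely, and dominated convergence gives
\begin{equation}
\label{DN}
D_n:=\sum_\rho\min\bigl(2,\,n|\rho|^{-2}\bigr)
=n\sum_\rho\min\bigl(2/n,\,|\rho|^{-2}\bigr)=o(n).
\end{equation}
The two cases differ only in the choice of $R$.

\subsection*{[RH true]}

By (\ref{RH}) we may take $R=1$ for every zero. Then
\[
|\lambda_n-\mu_n|\le D_n=o(n),
\]
so \emph{$\lambda_n$ has the asymptotic form (\ref{MU}) as well}.

\subsection*{[RH false]}

Fix $\eps>0$. Because $u_\rho\to1$ as $|\rho|\to\infty$, the set $F$ of zeros
with $|u_\rho|\ge\e^\eps$ is finite, and there is an $R\in[1,\e^\eps)$ with
$|u_\rho|\le R$ for all the other zeros. By (\ref{DIF}) and (\ref{KEY}),
\[
\Bigl|\lambda_n+\sum_{\rho\in F}u_\rho^{\,n}\Bigr|\le|\mu_n|+\#F+R^nD_n .
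\]
With (\ref{MU}) and (\ref{DN}), this proves
\begin{equation}
\label{EXP}
\lambda_n=-\sum_{|u_\rho|\ge\e^\eps}u_\rho^{\,n}+o(\e^{\eps n})
\qquad\mbox{for every }\eps>0 .
\end{equation}

We now check that this sum really oscillates. By (\ref{RH}), the largest
$|u_\rho|$ is some $M>1$, attained by a finite number $J\ge1$ of zeros. The
choice $\e^\eps=M$ in (\ref{EXP}) gives
\[
\lambda_n/M^n=-P_n+o(1),\qquad P_n=\sum_{|u_\rho|=M}(u_\rho/M)^n .
\]
The $P_n$ are real by conjugation symmetry, and $|P_n|\le J$. Write
$\langle a_n\rangle=\lim_{N\to\infty}N^{-1}\sum_{n\le N}a_n$, so that
$\langle\omega^n\rangle=0$ whenever $|\omega|=1$ and $\omega\ne1$. No $u_\rho$
is real, hence $\langle P_n\rangle=0$. Expanding $|P_n|^2$, where the diagonal
terms have mean 1 and the others have mean 0 or 1, gives
$\langle P_n^2\rangle\ge J$. If $P_n\le c$ for all large $n$, then
\[
0\le\bigl\langle(c-P_n)(J+P_n)\bigr\rangle=cJ-\langle P_n^2\rangle\le(c-1)J,
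\]
which forces $c\ge1$. The same applies to $-P_n$, and so
\begin{equation}
\label{OSC}
\limsup_{n\to\infty}\,\lambda_n/M^n\ge1,\qquad
\liminf_{n\to\infty}\,\lambda_n/M^n\le-1\qquad(M>1).
\end{equation}

\subsection*{Recapitulation}

No sequence can have both the form (\ref{MU}) and the property (\ref{OSC}), so
each of the two implications just proved is an equivalence. The zeros with
$|u_\rho|>1$ are the $\rho=\hf+\mi\tau_k$ with $\arg\tau_k>0$, for which
$u_\rho=(\tau_k+\mi/2)/(\tau_k-\mi/2)$, together with their complex conjugates
(c.c.). We have thus proved the following result.

\medskip
{\bf Theorem} (Voros's asymptotic criterion \cite{V}).
\emph{As $n\to\infty$:}

\smallskip
{\bf -} \emph{RH is true if and only if}
\begin{equation}
\label{TRUE}
\lambda_n=\hf n\,(\log n-1+\gamma-\log2\pi)+o(n);
\end{equation}

{\bf -} \emph{RH is false if and only if $\lambda_n$ takes exponentially large
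values of both signs, as in (\ref{OSC}), with the expansion}
\begin{equation}
\label{FALSE}
\lambda_n\sim-\sum_{\arg\tau_k>0}
\Bigl[\Bigl(\frac{\tau_k+\mi/2}{\tau_k-\mi/2}\Bigr)^n+{\rm c.c.}\Bigr]
\pmod{o(\e^{\eps n})\ \ \forall\eps>0}.
\end{equation}

\medskip
The precise meaning of (\ref{FALSE}) is (\ref{EXP}). If the sum is finite, it
can be kept whole, since each term omitted from (\ref{EXP}) is
$o(\e^{\eps n})$. If it is infinite, it diverges and is an asymptotic
expansion, as in \cite{V}. The overall minus sign is absent from \cite{V};
Voros later corrected this (see \cite[footnote~1]{V2}).

The law (\ref{TRUE}) was first stated, without proof, by Keiper \cite{K}. The
simplest earlier proof of it known to us is Oesterl\'e's, reproduced in
\cite{V,V2}. It writes $\lambda_n$ as a Fourier integral of the zero-counting
function and inserts the Riemann--von Mangoldt formula. It then removes the
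remainder by the Riemann--Lebesgue lemma and evaluates two conditionally
convergent integrals. It does not cover the case [RH false]. The usual proof of
the Riemann--von Mangoldt formula already requires (H), (E) and (S), and in
addition the argument principle and a bound for $\arg\zeta$ inside the critical
strip. The proof above uses (H), (E) and (S) alone.

Finer remainders under RH are also known. Lagarias \cite{La} obtained
$O(\sqrt n\log n)$ by a contour integral estimate; we recover this in
Section~4. Arias de Reyna \cite{AR} showed that the remainder divided by $n$ is
square-summable. We do not recover that result, although our use of Parseval's
identity is close to it in spirit.

Several ingredients of our proof are borrowed. Separating the zeros of largest
$|u_\rho|$ and bounding the others termwise is the method of Bombieri and
Lagarias \cite[thm~1]{BL}, and the averaging behind (\ref{OSC}) is a standard
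device for power sums. Li-type sums with a displaced base point are due to
Freitas \cite{F} and Sekatskii \cite{S}, and $\mu_n$ belongs to Sekatskii's
two-parameter family. Asymptotics of such sums are studied in \cite{EOS,S}.
The step we have not found in the literature is the comparison
(\ref{DIF})--(\ref{DN}), which deduces the behavior of $\lambda_n$ itself from
that of a displaced sum.

A proof of RH was announced by Alp\"oge in November 2026 (see the account in
\cite[Sect.~1]{So}). Nothing here depends on it. It would select the first case
of the Theorem, while the second case keeps its content for the general sets of
zeros in Section~5.

\section{A smaller remainder.}

The same argument gives Lagarias's error term once its two $o(n)$ estimates are
made quantitative.

First, Jensen's formula and the bound $\log|\Xi(s)|\le C|s|\log|s|$ for
$|s|\ge2$ \cite[chap.~12]{Da} show that $O(T\log T)$ zeros have $|\rho|\le T$.
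Summing over dyadic ranges gives $\sum_{|\rho|>T}|\rho|^{-2}=O(T^{-1}\log T)$.
Splitting (\ref{DN}) at $T=\sqrt n$, we get $D_n=O(\sqrt n\log n)$.

Second, $h$ is bounded for $\Re s>\qt$, so Cauchy's inequality gives
$|h'(s)|\le C/\Re s$ for $\Re s>\hf$. Hence
$|b'(z)|=|s^2h'(s)|\le C/(1-\Re z)$ in the disk. On the circle of radius
$r=1-1/n$, with $n\ge2$, this yields
\[
n|b_n|\le\frac{C\,r^{1-n}}{2\pi}\int_{-\pi}^{\pi}
\frac{\d\theta}{1-r\cos\theta}
=\frac{C\,r^{1-n}}{\sqrt{1-r^2}}\le C\,\e\,\sqrt n .
\]
By (\ref{EXA}), the remainder in (\ref{MU}) is therefore $O(\sqrt n)$, and
\begin{equation}
\lambda_n=\hf n\,(\log n-1+\gamma-\log2\pi)+O(\sqrt n\log n)
\qquad\mbox{[RH true]}.
\end{equation}

\section{Other zeta-type functions.}

Let $\{\rho\}$ now be any set of points with the properties listed in (H), and
define $\Xi$ by the product. Then $\Xi(s)=\Xi(1-s)$, and (\ref{UV}), (\ref{GF})
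and (\ref{DIF})--(\ref{DN}) remain valid.

\emph{If some zero lies off the critical line}, no further hypothesis is
needed. Indeed $|1-v^n-n(1-v)|\le n^2|1-v|^2$ for $|v|\le1$, and
$\sum_\rho(1-v_\rho)$ converges when summed in pairs. Thus $\mu_n=O(n^2)$,
which is enough for the proofs of (\ref{EXP}) and (\ref{OSC}).

\emph{If all zeros lie on the critical line}, then $\lambda_n=\mu_n+o(n)$ as
before. Suppose that, for some $\beta\in(0,1)$,
\begin{equation}
\label{AB}
\log\Xi(1+s)=A\,s\log s+Bs+O(|s|^\beta)\qquad(\Re s>\hf).
\end{equation}
As a function of $z=r\e^{\mi\theta}$, the remainder extends continuously to the
closed disk minus the point 1. It is $O(|\theta|^{-\beta})$ uniformly for
$\hf\le r\le1$, $|\theta|\le\pi$. Its Taylor coefficients are therefore the
Fourier coefficients of an integrable function, and tend to 0. By (\ref{GF}),
\begin{equation}
\label{GEN}
\lambda_n=n\,[A(\log n+\gamma)+B]+o(n).
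\end{equation}

For a completed $L$-function, (\ref{AB}) is again Stirling's formula. Let
$\Xi(s)$ be a constant multiple of
$[s(s-1)]^mQ^s\prod_j\Gamma(a_js+c_j)\,L(s)$, where $Q>0$, $a_j>0$,
$\Re c_j\ge0$, and $\log L$ is holomorphic and bounded for $\Re s>\frac32$.
Then (\ref{AB}) holds with $A=\sum_ja_j$ and $B=\log Q+\sum_ja_j(\log a_j-1)$.

The hypothesis used in \cite{V} is instead a law for the number $N(T)$ of zeros
with $0<\Im\rho<T$:
\begin{equation}
\label{NT}
N(T)=2T\,[2R_{-2}(\log T-1)+R_{-1}]+O(T^\alpha),\qquad0<\alpha<1 .
\end{equation}
This also implies (\ref{AB}). Since $N$ vanishes near 0, (\ref{NT}) holds for
all $T>0$. With $w=s+\hf$ and all $\tau_k$ real,
\[
\log\frac{\Xi(1+s)}{\Xi(\hf)}=\sum_k\log\Bigl(1+\frac{w^2}{\tau_k^2}\Bigr)
=\int_0^\infty\frac{2w^2}{T^2+w^2}\,\frac{N(T)}T\,\d T .
\]
The kernel $2w^2/(T^2+w^2)$ integrates 1 to $\pi w$, and $\log T$ to
$\pi w\log w$. So the main term of (\ref{NT}) contributes
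$2\pi w\,[2R_{-2}(\log w-1)+R_{-1}]$. The error term contributes
$O(|w|^\alpha)$ from the ranges $T<|w|/2$ and $T>2|w|$. Between them we have
$|T^2+w^2|\ge|w|\max\bigl(1,\bigl|T-|\Im w|\bigr|\bigr)$, because $\Re w>1$,
and the contribution is $O(|w|^\alpha\log(2|w|))$. Hence (\ref{AB}) holds for
any $\beta\in(\alpha,1)$, with $A=4\pi R_{-2}$ and $B=2\pi R_{-1}-A$. Formula
(\ref{GEN}) becomes
\[
\lambda_n=2\pi n\,[2R_{-2}(\log n-1+\gamma)+R_{-1}]+o(n),
\]
which is the general asymptotic law of \cite{V}.

\end{document}
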